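# A short proof of joint point-distality for commuting minimal actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glasner and Liu proved that two commuting minimal point-distal actions on a compact metric space generate a point-distal action. We give a short Baire category proof, which also shows that the three actions have exactly the same distal points. The proof quotes Ellis's theorem that the distal points of a single minimal point-distal action are residual. We then show how to avoid that theorem, so that no structure theory is used even indirectly.

## 1. Introduction

Throughout, $(X,d)$ is a compact metric space, and $G$ and $H$ are groups acting on $X$ by homeomorphisms. The two actions commute, so every element of the generated group $\Gamma=\langle G,H\rangle$ has the form $gh$ with $g\in G$ and $h\in H$. All groups act diagonally on $X^2$.

For a group $K$ acting on $X$, a pair $(a,b)$ is *$K$-proximal* if $\inf_{k\in K}d(ka,kb)=0$. A point is *$K$-distal* if it is $K$-proximal only to itself. Write $\operatorname{Dist}_K(X)$ for the set of such points. The action is *distal* if this set is all of $X$. A minimal action is *point-distal* if this set is nonempty.

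### Previous results

Glasner [6, §4] proved that two commuting minimal distal homeomorphisms generate a distal action. His proof is a transfinite induction along the canonical Furstenberg tower.

Glasner and Liu [7, Theorem 1.1] proved that if $G$ and $H$ are countable and both actions are minimal and point-distal, then so is the $\Gamma$-action. Theirs is the only earlier proof I know. It uses the Veech–Ellis structure theorem [2, 8] to obtain an extension of $(X,G)$ built from a tower of isometric and highly proximal extensions. It constructs a further extension to which $H$ lifts, shows that $H$ preserves the canonical tower of that extension, and lifts distal points through the tower by transfinite induction.

### What is new

We give a proof with no towers, auxiliary extensions or transfinite induction. It yields a stronger statement.

**Theorem.** *Suppose that $G$ and $H$ both act minimally and that $X$ has a $G$-distal point. Then every $H$-distal point is $\Gamma$-distal.*

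*Consequently, if both actions are minimal and point-distal, then $(X,\Gamma)$ is minimal and point-distal, and*
$$\operatorname{Dist}_G(X)=\operatorname{Dist}_H(X)=\operatorname{Dist}_\Gamma(X).$$

This contains [7, Theorem 1.1]. The groups need not be countable, and the equality of the three sets is not obtained in [7]. The alternative wording of that theorem in terms of HPI flows is, as in [7], a translation through the classical equivalence of "HPI" and "point-distal". The method also shows that commuting distal actions generate a distal action without any minimality assumption.

Section 2 contains the complete short proof. All the work concerning commuting actions is in Lemma 2. The proof quotes one theorem about a single action, which [7] also uses.

> **Ellis's theorem [2].** If a minimal action on a compact metric space has a distal point, then its distal points form a residual set.

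Ellis derived this from the structure theorem. Section 3 therefore gives an alternative ending that does not use it. With that ending, the only inputs are Baire's theorem and the following textbook facts.

### Textbook facts

See [1, Chapters 3, 5 and 6]. The *enveloping semigroup* $E$ of an action of $K$ on $X$ is the closure of $K$ in $X^X$. It is a compact Hausdorff semigroup under composition. The maps $p\mapsto pq$ and $p\mapsto pa$ are continuous for $q\in E$ and $a\in X$, and $Ea=\overline{Ka}$.

* A pair $(a,b)$ is proximal if and only if $pa=pb$ for some $p\in E$.
* Minimal idempotents, that is, idempotents in minimal left ideals, exist. If the action is minimal, each point is fixed by one of them.
* If $u$ is a minimal idempotent, then $uEu$ is a group with identity $u$, and every pair fixed by $u$ has a minimal orbit closure.

A distal point $x$ is fixed by every idempotent $u$, because $u(ux)=ux$. This gives the following standard consequence.

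**(P)** *If $x$ is $K$-distal, and either the action is minimal or $y$ is $K$-distal, then $\overline{K(x,y)}$ is a minimal subset of $X^2$.*

## 2. The short proof

The first lemma is the familiar fact that syndetic sets meet thick sets. A related covering argument for commuting maps appears in [6, §3].

**Lemma 1.** *Let a group $K$ act minimally on a compact Hausdorff space $L$, and let $O\subseteq L$. Suppose that for every finite $\Phi\subseteq K$ there is $w\in L$ with $\Phi w\subseteq O$. Then $O$ is dense.*

*Proof.* Let $U\subseteq L$ be open and nonempty. By minimality and compactness, $L=\bigcup_{k\in\Phi}k^{-1}U$ for some finite $\Phi$. For the corresponding $w$, some $kw$ with $k\in\Phi$ lies in $U\cap O$. ∎

Following Furstenberg [4], put
$$f(a,b)=\inf_{g\in G}d(ga,gb).$$
This function is symmetric and $G$-invariant, and it vanishes exactly on the $G$-proximal pairs. It is upper semicontinuous: each set $\{f<\varepsilon\}$ is open.

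**Lemma 2.** *If an $H$-minimal set $M\subseteq X^2$ contains a $\Gamma$-proximal pair, then the $G$-proximal pairs in $M$ form a dense $G_\delta$ subset of $M$.*

*Proof.* Let $(a,b)\in M$ be $\Gamma$-proximal. Fix $\varepsilon>0$ and a finite set $\Phi\subseteq H$. The maps in $\Phi$ are uniformly continuous. So we can choose $g\in G$ and $h\in H$ with $d(gha,ghb)$ so small that
$$d(kgha,kghb)<\varepsilon\qquad\text{for all }k\in\Phi.$$
Since $kg=gk$, this gives $f(kha,khb)<\varepsilon$ for all $k\in\Phi$. Lemma 1, with $w=h(a,b)$, shows that the relatively open set $M\cap\{f<\varepsilon\}$ is dense in $M$. Intersect these sets over $\varepsilon=1/n$ and apply Baire's theorem. ∎

**Proof of the Theorem.** Let $x_0$ be $H$-distal and let $(x_0,y_0)$ be $\Gamma$-proximal. By (P), the set $M=\overline{H(x_0,y_0)}$ is $H$-minimal. It suffices to show that $M$ meets the diagonal, since $M$ then lies in the diagonal and $x_0=y_0$. By Lemma 2, the $G$-proximal pairs are residual in $M$. The first projection $\pi\colon M\to X$ is onto, because $H$ acts minimally on $X$.

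If $W\subseteq X$ is open and dense, then $\pi^{-1}W$ is open and dense in $M$. Indeed, for finite $\Phi\subseteq H$, take $w$ in Lemma 1 to be any point over the nonempty set $\bigcap_{k\in\Phi}k^{-1}W$. By Ellis's theorem, $\pi^{-1}\operatorname{Dist}_G(X)$ is therefore residual in $M$. So $M$ contains a $G$-proximal pair $(x,y)$ in which $x$ is $G$-distal. Then $x=y$, as required.

Finally, $\Gamma$ acts minimally because $G$ does, and a $\Gamma$-distal point is distal for both subactions. If both subactions are point-distal, the first assertion also applies with $G$ and $H$ exchanged. This gives the equality of the three sets. ∎

**Corollary.** *If the actions of $G$ and $H$ are distal, not necessarily minimal, then the action of $\Gamma$ is distal.*

*Proof.* Let $(x,y)$ be $\Gamma$-proximal. Its $H$-orbit closure $M$ is minimal by (P). By Lemma 2, $M$ contains a $G$-proximal pair, which must lie on the diagonal. Hence $M$ lies in the diagonal and $x=y$. ∎

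## 3. Avoiding Ellis's theorem

The next proposition can replace the second paragraph of the proof of the Theorem. Since $\pi$ is onto, we may choose $(x,y)\in M$ with $x$ being $G$-distal. Then $\overline{H(x,y)}=M$, and the proposition gives $x=y$.

**Proposition.** *Suppose that $G$ acts minimally, that $x$ is $G$-distal, and that the $G$-proximal pairs are dense in $\overline{H(x,y)}$. Then $x=y$.*

The proof adapts two classical ideas. Property (2) below is Furstenberg's lemma on the function $f$ [4]. Step 3 is a form of the "Ellis trick" from the theory of PI flows [3, 5]. We prove both here.

*Proof.* Let $E$ be the enveloping semigroup of $(X,G)$; "proximal" now refers to $G$. Choose a minimal idempotent $u\in E$ with $uy=y$. Since $x$ is distal, also $ux=x$. Put
$$Y=uX,\qquad A=uEu.$$
The group $A$ acts on $Y$. The action is transitive: for $a,b\in Y$, minimality gives $p\in E$ with $pa=b$, and then $(upu)a=b$.

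**Two properties of $f$.** First,
$$f(pa,pb)=f(a,b)\qquad(a,b\in Y,\ p\in E).\tag{1}$$
Indeed, $f(a,b)=\min_{q\in E}d(qa,qb)$ on all of $X^2$, so applying an element of $E$ never decreases $f$. For $a,b\in Y$, the element $(upu)^{-1}u$ carries $(pa,pb)$ back to $(a,b)$.

Second, if $c,a\in Y$ and $f(c,a)<\varepsilon$, there is $\delta>0$ such that, for all $z\in X$,
$$f(a,z)<\delta\ \Longrightarrow\ f(c,z)<\varepsilon.\tag{2}$$
Otherwise there are $z_n\in X$ and $g_n\in G$ with $f(c,z_n)\ge\varepsilon$ and $d(g_na,g_nz_n)\to0$. Along a subnet, $g_n\to p\in E$, and then $g_n(c,z_n)\to(pc,pa)$. The set $\{f\ge\varepsilon\}$ is closed and $G$-invariant, so $f(pc,pa)\ge\varepsilon$. This contradicts (1).

**A graph.** Let $D=H(x,y)\cup H(y,x)$. Each $h\in H$ is continuous and commutes with $G$, so it commutes with $u$. Thus $D\subseteq Y^2$.

Form a graph on $Y$ whose edges are the pairs $(\alpha a,\alpha b)$ with $\alpha\in A$ and $(a,b)\in D$. Let $Z$ be the connected component of this graph containing $x$ and $y$, and let
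$$F=\{\gamma\in A:\gamma Z=Z\}.$$
The group $A$ permutes the components. Hence any element of $A$ that sends one point of $Z$ into $Z$ belongs to $F$. In particular, the group $F$ is transitive on $Z$.

**Step 1.** *For every edge $(a,b)$ there is a net $\gamma_i\in A$ such that each $(a,\gamma_ib)$ is an edge and*
$$f(a,\gamma_ib)\to0,\qquad f(z,\gamma_iz)\to0\quad\text{for every }z\in Y.$$

By (1), if $\gamma_i$ works for $(a,b)$, then $\alpha\gamma_i\alpha^{-1}$ works for $(\alpha a,\alpha b)$. So assume $(a,b)\in D$. By hypothesis, each open set $\{f<\varepsilon\}$ meets $\overline D$ in a dense set. Hence there are $(a_i,b_i)\in D$ with $(a_i,b_i)\to(a,b)$ and $f(a_i,b_i)\to0$.

Choose $\alpha_i,\beta_i\in A$ with $\alpha_ia=a_i$ and $\beta_ib=b_i$. Pass to a subnet along which $\alpha_i\to p$ and $\beta_i\to q$ in $E$. Then $upu$ fixes $a$ and $uqu$ fixes $b$. Replacing $\alpha_i$ by $\alpha_i(upu)^{-1}$ and $\beta_i$ by $\beta_i(uqu)^{-1}$, we may therefore assume in addition that $up=uq=u$.

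Put $\gamma_i=\alpha_i^{-1}\beta_i$. Then $(a,\gamma_ib)=\alpha_i^{-1}(a_i,b_i)$ is an edge, and $f(a,\gamma_ib)\to0$ by (1). For $z\in Y$, the pair $(pz,qz)$ is proximal, because $upz=uqz$. By (1) and upper semicontinuity,
$$f(z,\gamma_iz)=f(\alpha_iz,\beta_iz)\to0.$$

**Step 2.** *Let $c\in Y$ and $\varepsilon>0$, and suppose that $V=\{z\in Z:f(c,z)<\varepsilon\}$ is nonempty. Then for every finite $S\subseteq Z$ there is $\gamma\in F$ with $\gamma S\subseteq V$.*

It suffices to treat connected sets $S$, and we use induction on $|S|$. A single point can be moved into $V$ by transitivity. For larger $S$, remove a leaf of a spanning tree to write $S=S'\cup\{b\}$, with $S'$ connected and $b$ adjacent to some $a\in S'$. After applying an element of $F$, we may assume by induction that $S'\subseteq V$.

Take the net $\gamma_i$ given by Step 1 for $(a,b)$. Both $b$ and $\gamma_ib$ lie in $Z$, so $\gamma_i\in F$. By (2) at each point of $S'$, eventually $\gamma_iS'\subseteq V$. By (2) at $a$, eventually $\gamma_ib\in V$. Thus eventually $\gamma_iS\subseteq V$.

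**Step 3.** *There is $q\in E$ such that $qx$ and $qy$ are both proximal to $x$.*

Every $p$ in the closure $\overline F\subseteq E$ satisfies $pu=p$. So $F$ acts on $\overline F$ by homeomorphisms, through right multiplication. Let $L\subseteq\overline F$ be a minimal set for this action, and fix $p\in L$.

Put $c=(upu)^{-1}x\in Y$. Then $u(pc)=x=ux$, so $pc$ is proximal to $x$, and hence $pc=x$. By (1),
$$f(x,pz)=f(c,z)\qquad(z\in Y).\tag{3}$$

Fix $\varepsilon>0$. Since $p\in\overline F$, some $\beta\in F$ satisfies $d(\beta c,x)<\varepsilon$. Then $f(c,\beta^{-1}x)<\varepsilon$ by (1), so the set $V$ of Step 2 is nonempty. Consider the open subset
$$O_\varepsilon=\{q\in L: f(x,qx)<\varepsilon\text{ and }f(x,qy)<\varepsilon\}$$
of $L$. Given a finite $\Phi\subseteq F$, Step 2 provides $\gamma\in F$ with $\gamma(\Phi x\cup\Phi y)\subseteq V$. By (3), the point $w=p\gamma\in L$ satisfies $w\Phi\subseteq O_\varepsilon$. Lemma 1, applied to this right action, shows that $O_\varepsilon$ is dense in $L$. Baire's theorem for the compact Hausdorff space $L$ now gives $q\in\bigcap_nO_{1/n}$, as required.

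**Conclusion.** Since $x$ is distal, Step 3 gives $qx=x=qy$. Thus $y$ is proximal to $x$, and so $y=x$. ∎
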